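\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Norm}[1]{\left\| #1 \right\|}
\newcommand{\Tm}{T_{\max}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title{Chemotaxis models with signal-dependent sensitivity and a logistic-type
source: A short proof of boundedness and global existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the three boundedness theorems of Chen, Ruau, and Shen
for the chemotaxis model
\begin{equation}\tag{CM}
\begin{dcases}
u_t=\Delta u-\chi_0\nabla\cdot\left(\frac{u^m}{(1+v)^\beta}\nabla v\right)+au-bu^{1+\alpha}, & x\in\Omega,\\
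0=\Delta v-\mu v+\nu u^\gamma, & x\in\Omega,
\end{dcases}
\end{equation}
with Neumann conditions on a bounded smooth domain $\Omega\subset\mathbb R^N$.
The theorems treat negative sensitivity, weak cross diffusion, and strong
logistic damping. The first follows by evaluating the equation at a maximum
point. The other two are reduced to one criterion: $u$ is bounded if the
space-time integrals of $u^{(N+2)\rho/2}$ over time intervals of unit length are
bounded, where $\rho$ measures the growth of the chemotactic term. In each
regime, an energy inequality at a single exponent verifies the criterion. No
iteration over exponents is needed, and all the thresholds for $\chi_0$ are
retained.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Overview}

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded, connected, smooth domain.
This paper concerns positive classical solutions of
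\begin{equation}\label{E:main}
\begin{dcases}
u_t=\Delta u-\chi_0\nabla\cdot\left(\frac{u^m}{(1+v)^\beta}\nabla v\right)+au-bu^{1+\alpha}, & x\in\Omega,\\
0=\Delta v-\mu v+\nu u^\gamma, & x\in\Omega,\\
\frac{\partial u}{\partial n}=\frac{\partial v}{\partial n}=0, & x\in\partial\Omega,
\end{dcases}
\end{equation}
where $\alpha,\gamma,m,\mu,\nu>0$, $a,b,\beta\ge0$, and $\chi_0\in\mathbb R$.
A population with density $u$ emits a signal with concentration $v$. It is
attracted by the signal if $\chi_0>0$ and repelled if $\chi_0<0$. The factor
$(1+v)^{-\beta}$ weakens this response where the signal is strong.

The basic question is whether diffusion and the logistic term keep $u$ bounded.
For $\beta=0$ and $m=\alpha=\gamma=\mu=\nu=1$, Tello and Winkler~\cite{TW} showed
that they do when $b>\frac{(N-2)_+}{N}\chi_0$. Galakhov, Salieva, and
Tello~\cite{GST} extended this to $m,\gamma\ge1$, under the condition
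\[
\alpha>m+\gamma-1,\qquad\text{or}\qquad
\alpha=m+\gamma-1\ \text{ and }\ b>\frac{N\alpha-2}{N\alpha+2(m-1)}\,\chi_0 .
\]
Parabolic-elliptic models with singular sensitivities such as $\chi_0/v$ were
studied by Fujie, Winkler, and Yokota~\cite{FWY} and by Kurt and Shen~\cite{KS},
among others.

The full system~\eqref{E:main} was treated by Chen, Ruau, and Shen~\cite{CRS}.
Their three theorems cover negative sensitivity, weak nonlinear cross diffusion,
and a relatively strong logistic source. The sequel~\cite{CRS2} uses these
theorems to study long-time behavior. We know of no proof of them other than the
one in~\cite{CRS}.

Our purpose is to give a much shorter one. The main change is to work with a
space-time integral of $u$ in place of $\sup_t\Norm{u(t)}_p$. The dissipative
terms in the energy inequality bound this integral, and at its critical exponent
it controls every $L^p$ norm in one step. No result of~\cite{CRS} is used.

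\subsection{Definitions and notation}

We write $\Norm{\cdot}_p$ for the norm of $L^p(\Omega)$. Initial data always
satisfy $u_0\in C(\Ob)$ and $\min u_0>0$. The following proposition fixes the
solution under study; see Subsection~\ref{SS:local}.

\begin{proposition}[Local existence]\label{P:local}
System~\eqref{E:main} has a unique maximal positive classical solution with
$u(0)=u_0$,
\[
u\in C([0,\Tm)\times\Ob)\cap C^{1,2}((0,\Tm)\times\Ob),\qquad
v\in C^{0,2}((0,\Tm)\times\Ob).
\]
If $\Tm<\infty$, then $\sup u=\infty$ or $\inf u=0$ on $[0,\Tm)\times\Ob$.
If $\Tm<\infty$ and $m\ge1$, then $\sup u=\infty$.
\end{proposition}

The thresholds of~\cite{CRS} involve the following constants. For $1<s<\infty$,
let $C^*_{N,s}$ be the best constant in the elliptic estimate~\cite{ADN}
\begin{equation}\label{E:CZ}
\int_\Omega|D^2w|^s\le C^*_{N,s}\int_\Omega\big(|\Delta w|^s+|w|^s\big),
\qquad w\in W^{2,s}(\Omega),\quad \frac{\partial w}{\partial n}=0 .
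\end{equation}
Put
\begin{equation}\label{E:kappa}
\kappa(s)\coloneqq\nu\left[\frac{8^s}{s}\,C^*_{N,s}\big(2^s+\mu^{-s}\big)
+\frac{4^s}{(s-1)s^s}\right]^{1/s},
\qquad
K\coloneqq\liminf_{q\downarrow\max\{1,N\alpha/2\}}\kappa\Big(\frac{q+\alpha}{\gamma}\Big),
\end{equation}
with $\kappa(s)=\infty$ for $s\le1$. Thus $\kappa(s)^s$ is the constant
$M^*(N,s,\mu,\nu)$ of~\cite{CRS}. For $\beta\ge0$, put
\begin{equation}\label{E:Theta}
\Theta_\beta\coloneqq\sup_{\xi>0}\frac{\xi}{(1+\xi)^{1+\beta}}
=\frac{\beta^\beta}{(1+\beta)^{1+\beta}},
\qquad \Psi_\beta\coloneqq\beta\,\Theta_\beta ,
\end{equation}
so that $\Theta_0=1$ and $\Psi_0=0$.

\subsection{Statements of the main results}

The three theorems are numbered as in~\cite{CRS}. The first concerns a repulsive
signal and is proved in Section~\ref{S:negative}.

\begin{theorem}[Negative sensitivity]\label{T:negative}
Let $\chi_0\le0$. For $0\le t<\Tm$,
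\[
\Norm{u(t)}_\infty\le
\begin{cases}
\max\big\{\Norm{u_0}_\infty,\,(a/b)^{1/\alpha}\big\} & \text{if } b>0,\\
e^{at}\Norm{u_0}_\infty & \text{if } b=0 .
\end{cases}
\]
If $m\ge1$, then $\Tm=\infty$.
\end{theorem}

The second needs no logistic damping and is proved in Section~\ref{S:weak}.

\begin{theorem}[Weak nonlinear cross diffusion]\label{T:weak}
Let $a,b\ge0$ and $\beta\ge1$. Suppose that
\begin{itemize}
\item[(1)] $0<m<1$, or
\item[(2)] $m=1$ and $\chi_0<\dfrac{2(2\beta-1)}{\max\{2,\gamma N\}}$.
\end{itemize}
If $b>0$ or $a=0$, then $u$ is bounded on $[0,\Tm)\times\Ob$. If $a>0=b$, then
$u$ is bounded on $[0,T)\times\Ob$ for every finite $T\le\Tm$. In case~{\rm(2)},
$\Tm=\infty$.
\end{theorem}

The third allows every $m>0$ and is proved in Section~\ref{S:logistic}.

\begin{theorem}[Relatively strong logistic source]\label{T:logistic}
Let $a,b>0$. Then $u$ is bounded on $[0,\Tm)\times\Ob$ in each of these cases:
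\begin{itemize}
\item[(i)] $\beta\ge0$ and $\alpha>m+\gamma-1$;
\item[(ii)] $\beta\ge1/2$ and $\alpha>2m+\gamma-2$;
\item[(iii)] $\beta\ge0$, $\alpha=m+\gamma-1$, and either $N\alpha\le2$ or
$\chi_0<\dfrac{(N\alpha-2+2m)\,b}{(N\alpha-2)(\nu+\Psi_\beta K)}$;
\item[(iv)] $\beta\ge1/2$, $\alpha=2m+\gamma-2$, and either $N\alpha\le2$ or
$\chi_0<\left(\dfrac{8b}{(N\alpha-2)\,\Theta_{2\beta-1}K}\right)^{1/2}$.
\end{itemize}
If in addition $m\ge1$, then $\Tm=\infty$.
\end{theorem}

\subsection{Remarks}

The remarks below compare the statements and proofs with earlier work. All
comments on~\cite{CRS} refer to its arXiv version of December 2025.

\begin{remark}[The statements]\label{R:statements}
The theorems contain those of~\cite{CRS}, with three points of clarification.
\begin{itemize}
\item[(1)] Theorem~1.2 of~\cite{CRS} asserts boundedness on $[0,\Tm)$ also when
$a>0=b$. In that case $\int_\Omega u=e^{at}\int_\Omega u_0$, so every global
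solution is unbounded, including those with constant data. Theorem~\ref{T:weak}
keeps everything that is true in that case.
\item[(2)] The boundary condition in~\eqref{E:CZ} is not written in~\cite{CRS}.
Without it, harmonic functions would give $C^*_{N,s}=\infty$ for $N\ge2$.
\item[(3)] The constant $M^*$ is defined in~\cite{CRS} only for $s>1$. In~(iv),
the number $(q+\alpha)/\gamma$ exceeds $1$ only if $q>2-2m$. Our convention
$\kappa=\infty$ therefore matters only where $K$ was undefined. For $N\alpha\le2$,
condition~(iv) does not involve $K$, but the argument in~\cite[Section~5.4]{CRS}
applies H\"older's inequality with this exponent for $q$ near $1$, which is not
possible when $m<1/2$. The proof below covers these values of $m$ too.
\end{itemize}
\end{remark}

\begin{remark}[What is simpler]
\leavevmode
\begin{itemize}
\item[(1)] Proposition~\ref{P:criterion} replaces the iteration over exponents
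in~\cite[Lemma~2.6]{CRS} and the fractional power spaces used there to reach
$L^\infty$. It reduces the four cases of Theorem~\ref{T:logistic} to four choices
of one exponent. When $N\alpha\le2$, its hypothesis follows from the mass balance
alone.
\item[(2)] The case $m<1$ of Theorem~\ref{T:weak} is proved
in~\cite[Section~4.2]{CRS} by a chain of integrations by parts that lowers the
power of $u$ to zero. We treat it as the case $m=1$ with an arbitrarily small
sensitivity, so both cases have the same proof.
\item[(3)] Theorem~\ref{T:negative} needs only the second derivative test at one
point. This replaces the monotonicity argument in~\cite[Lemma~3.1]{CRS}, which
uses strong maximum principles and Hopf's lemma.
\end{itemize}
\end{remark}

\begin{remark}[Sources of the ideas]
The inequality in Lemma~\ref{L:gradient} goes back to~\cite{KS}. The integration
by parts in its proof is that of~\cite[Proposition~2.2]{CRS}; compare also the
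estimates for square roots in~\cite{LV}. The two ways of bounding the cross term
in Lemma~\ref{L:cross} come from~\cite{CRS}, and for $\beta=0$ the first comes
from~\cite{TW,GST}. Lemma~\ref{L:Hardy} is a form of the classical Hardy
inequality for positive supersolutions. Its test function appears
in~\cite[Section~4.3]{CRS}, and related ones in~\cite{FWY}.

The exponent $(N+2)/2$ is the classical critical exponent for a potential in a
linear parabolic equation~\cite[Chapter~III]{LSU}. The closest precedent we know
for our use of it is the work of Jin and Xiang~\cite{JX} on the fully parabolic
system with $N=2$, $\beta=0$, and $m=\alpha=\gamma=1$. They combine space-time
$L^2$ bounds with the Gagliardo--Nirenberg and Gr\"onwall inequalities, and they
finish with the same standard semigroup step.
\end{remark}

Section~\ref{S:prelim} establishes the criterion. Sections~\ref{S:negative},
\ref{S:weak}, and~\ref{S:logistic} then prove the three theorems in order.

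\section{Preliminaries}\label{S:prelim}

Throughout the proofs, $T=\Tm$, except when $a>0=b$; in that case $T$ is any
finite number in $(0,\Tm]$. Constants $C$ may depend on the parameters, on $u_0$,
on $T$, and on the exponents chosen, but not on $t\in(0,T)$.

\subsection{Standard estimates}

Besides linear regularity theory, we use two known facts. The first is the
Gagliardo--Nirenberg inequality~\cite{Nir}
\begin{equation}\label{E:GN}
\int_\Omega|w|^{2+4/N}\le C\Norm{w}_{H^1(\Omega)}^2\Norm{w}_2^{4/N}.
\end{equation}
The second is that the Neumann heat semigroup preserves order and satisfies
\begin{equation}\label{E:heat}
\Norm{e^{t\Delta}f}_\infty\le Ct^{-1/4}\Norm{f}_{2N},\qquad
\Norm{e^{t\Delta}\nabla\cdot\Phi}_\infty\le Ct^{-3/4}\Norm{\Phi}_{2N},
\qquad 0<t\le1 ;
\end{equation}
see~\cite[Lemma~1.3]{Win} and~\cite[Lemma~2.1]{Cao}. Here $e^{t\Delta}\nabla\cdot$
is extended by continuity from compactly supported fields. It keeps its usual
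meaning on $C^1$ fields tangent to $\partial\Omega$.

The second equation of~\eqref{E:main} gives $v>0$ by the maximum principle.
Testing it with $v^{s-1}$ gives $\mu\int_\Omega v^s\le\nu\int_\Omega u^\gamma v^{s-1}$.
By H\"older's inequality, and by letting $s\to\infty$,
\begin{equation}\label{E:v-Ls}
\mu\Norm{v}_s\le\nu\Norm{u^\gamma}_s,\qquad
\Norm{\Delta v}_s\le2\nu\Norm{u^\gamma}_s,\qquad 1<s\le\infty .
\end{equation}
Estimate~\eqref{E:CZ} and the embedding $W^{2,2N}\hookrightarrow C^1$ then give
\begin{equation}\label{E:v-C1}
\Norm{v}_{C^1(\Ob)}\le C\Norm{u^\gamma}_{2N}.
\end{equation}

\subsection{Local existence and extremum points}\label{SS:local}

Write $\Phi\coloneqq\chi_0u^m(1+v)^{-\beta}\nabla v$ and
$g\coloneqq au-bu^{1+\alpha}$. Duhamel's formula reads
\begin{equation}\label{E:Duhamel}
u(t)=e^{\tau\Delta}u(t-\tau)+\int_0^\tau e^{\sigma\Delta}(g-\nabla\cdot\Phi)(t-\sigma)\,d\sigma,
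\qquad 0<\tau\le t .
\end{equation}

Apart from its last sentence, Proposition~\ref{P:local} is the usual contraction
argument (compare~\cite[Theorem~3.1]{HW}), which we recall. Let $0<r\le u_0\le R$.
On the set $\{r/2\le u\le2R\}$, the maps $u\mapsto\Phi$ and $u\mapsto g$ are
bounded and Lipschitz in the supremum norm, by~\eqref{E:v-C1} and the linearity
of $u^\gamma\mapsto v$. By~\eqref{E:heat}, the integral in~\eqref{E:Duhamel} has
size and Lipschitz constant $O(\tau^{1/4})$. Also $r\le e^{t\Delta}u_0\le R$. So
\eqref{E:Duhamel} with $\tau=t$ has a unique solution in this set, on a time
interval whose length depends only on $r$ and $R$. This gives a maximal solution
and the stated alternative. For $t>0$ the solution is H\"older continuous, and it
is classical by the elliptic and parabolic Schauder estimates~\cite{ADN,LSU}.

For the last sentence, set
\begin{equation}\label{E:V}
V\coloneqq-\nabla\cdot\frac{\nabla v}{(1+v)^\beta}
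=\frac{\nu u^\gamma-\mu v}{(1+v)^\beta}+\frac{\beta|\nabla v|^2}{(1+v)^{1+\beta}},
\qquad
c\coloneqq\chi_0u^{m-1}V+a-bu^\alpha .
\end{equation}
At any point of $\Ob$ where $\nabla u=0$, the first equation of~\eqref{E:main}
becomes $u_t=\Delta u+cu$.

\begin{lemma}\label{L:extremum}
Let $\lambda\in\mathbb R$ and $T'<\Tm$. If $e^{-\lambda t}u$ attains its maximum
over $[0,T']\times\Ob$ at $(t_0,x_0)$ with $t_0>0$, then $c(t_0,x_0)\ge\lambda$.
At a minimum with $t_0>0$, the reverse inequality holds.
\end{lemma}

\begin{proof}
At such a maximum, $u_t\ge\lambda u$, $\nabla u=0$, and $\Delta u\le0$. The last
two facts also hold if $x_0\in\partial\Omega$. Indeed, the tangential derivatives
vanish by maximality, and the normal derivative by the boundary condition.
Taylor's formula then gives $D^2u(e,e)\le0$ for all inward directions $e$, and so
for all $e$ by evenness and continuity. Hence $\lambda u\le u_t\le cu$. At a
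minimum, every inequality is reversed.
\end{proof}

Now let $m\ge1$ and $\Tm<\infty$, and suppose that $u$ is bounded. Then $c$ is
bounded by~\eqref{E:v-C1}. For $\lambda<\inf c$, the lemma places the minimum of
$e^{-\lambda t}u$ at $t=0$, so $u\ge e^{\lambda t}\min u_0$. This contradicts the
alternative and completes the proof of Proposition~\ref{P:local}.

\subsection{An estimate for $\nabla v$}

The next lemma says that, inside an integral against a power of $u$, the quantity
$Q\coloneqq|\nabla v|^2/v$ costs no more than $u^\gamma$.

\begin{lemma}\label{L:gradient}
For $k>0$ and $s=1+k/\gamma$, we have
$\displaystyle\int_\Omega u^kQ\le\kappa(s)\int_\Omega u^{k+\gamma}$.
\end{lemma}

\begin{proof}
The field $Q^{s-1}\nabla v$ is of class $C^1$ and is tangent to $\partial\Omega$.
Its divergence vanishes where $\nabla v=0$. Elsewhere, with
$e=\nabla v/|\nabla v|$, it equals
\[
Q^{s-1}\big[\Delta v+(s-1)\big(2D^2v(e,e)-Q\big)\big].
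\]
Integrating and using $\Delta v\le\mu v$, we find
$\int_\Omega Q^s\le\int_\Omega Q^{s-1}\big(2|D^2v|+\frac{\mu v}{s-1}\big)$.
Define $A$ by $A^s=C^*_{N,s}(2^s+\mu^{-s})$. H\"older's inequality, \eqref{E:CZ},
and~\eqref{E:v-Ls} give
\[
\Norm{Q}_s\le2\Norm{D^2v}_s+\frac{\mu\Norm{v}_s}{s-1}
\le\nu\Big(2A+\frac1{s-1}\Big)\Norm{u^\gamma}_s .
\]
The constant on the right is at most $\kappa(s)$, because
\[
\Big(2A+\frac1{s-1}\Big)^s\le\frac{4^s}{2}A^s+\frac{2^{s-1}}{(s-1)^s}
\le\frac{8^s}{s}A^s+\frac{4^s}{(s-1)s^s}.
\]
The last step uses $s\le2^{s+1}$ and $(s/2)^s\le(s-1)^{s-1}$; the latter is the
midpoint convexity of $\xi\log\xi$ between $1$ and $s-1$. Finally,
$\int_\Omega u^kQ\le\Norm{u^k}_{s/(s-1)}\Norm{Q}_s\le\kappa(s)\int_\Omega u^{k+\gamma}$.
\end{proof}

\subsection{Estimates for $u$ and a boundedness criterion}

For $p>0$, set
\[
y_p\coloneqq\int_\Omega u^p,\qquad
D_p\coloneqq\int_\Omega u^{p-2}|\nabla u|^2,\qquad
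J_p\coloneqq\chi_0\int_\Omega\frac{u^{p+m-2}}{(1+v)^\beta}\nabla u\cdot\nabla v .
\]
For a function $h\ge0$ on $(0,T)$, set
\[
[h]\coloneqq\sup_{0\le t<T}\int_t^{\min\{t+1,T\}}h(\sigma)\,d\sigma .
\]
Testing the first equation of~\eqref{E:main} with $u^{p-1}$ gives
\begin{equation}\label{E:energy}
\tfrac1p\,y_p'=(p-1)(J_p-D_p)+ay_p-by_{p+\alpha}.
\end{equation}
For $p=1$ this shows that $y_1\le e^{at}y_1(0)$, and that $y_1'+y_1\le C$ if
$b>0$. By the choice of $T$, \emph{the mass $y_1$ is bounded on $(0,T)$}.
Inequality~\eqref{E:GN} for $w=u^{p/2}$ reads
\begin{equation}\label{E:GNu}
y_{p(1+2/N)}\le C(D_p+y_p)\,y_p^{2/N}.
\end{equation}
With $W\coloneqq|\nabla v|^2(1+v)^{-2\beta}$, Young's inequality gives
\begin{equation}\label{E:Young}
J_p\le\theta D_p+\frac{\chi_0^2}{4\theta}\int_\Omega u^{p+2m-2}W
\qquad\text{for all }\theta>0 .
\end{equation}
The growth of the cross term $J_p$ is described by the two exponents
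\[
\rho_1\coloneqq m+\gamma-1,\qquad\rho_2\coloneqq2m+\gamma-2 .
\]

\begin{lemma}\label{L:cross}
Let $\chi_0>0$, $p>1$, and $s_j=(p+\rho_j)/\gamma$. Then
\begin{equation}\label{E:cross1}
J_p\le\frac{\chi_0\big(\nu+\Psi_\beta\,\kappa(s_1)\big)}{p+m-1}\,y_{p+\rho_1}.
\end{equation}
If $\beta\ge1/2$ and $p>2-2m$, then also, for all $\theta>0$,
\begin{equation}\label{E:cross2}
J_p\le\theta D_p+\frac{\chi_0^2\,\Theta_{2\beta-1}\,\kappa(s_2)}{4\theta}\,y_{p+\rho_2}.
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $J_p=\frac{\chi_0}{p+m-1}\int_\Omega u^{p+m-1}V$, and
$V\le\nu u^\gamma+\Psi_\beta Q$ by~\eqref{E:V} and~\eqref{E:Theta}.
Lemma~\ref{L:gradient} with $k=p+m-1$ yields~\eqref{E:cross1}. If $\beta\ge1/2$,
then $W\le\Theta_{2\beta-1}Q$. So~\eqref{E:Young} and Lemma~\ref{L:gradient} with
$k=p+2m-2$ yield~\eqref{E:cross2}.
\end{proof}

\begin{lemma}\label{L:Gronwall}
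Let $p>1$ and $\delta>0$, and let $h\ge0$ satisfy $[h]<\infty$. If
\begin{equation}\label{E:ODI}
y_p'+\delta D_p\le hy_p+C\qquad\text{on }(0,T),
\end{equation}
then $y_p$ is bounded and $[y_{p(1+2/N)}]<\infty$.
\end{lemma}

\begin{proof}
H\"older's inequality between the exponents $1$ and $p(1+2/N)$, together with the
mass bound, gives $y_p^{1+\frac2N+\frac{2}{N(p-1)}}\le Cy_{p(1+2/N)}$.
By~\eqref{E:GNu}, it follows that $y_p^{1+\frac{2}{N(p-1)}}\le C(D_p+y_p)$. The
left side is superlinear in $y_p$, so $\Lambda y_p\le\delta D_p+C$ with
$\Lambda=[h]+1$. Hence
\[
y_p'\le(h-\Lambda)y_p+C,\qquad\text{and}\qquad
\int_\tau^t(h-\Lambda)\le[h]-(t-\tau)\quad\text{for }\tau\le t .
\]
Gr\"onwall's inequality gives $y_p\le e^{[h]}(y_p(0)+C)$.
Integrating~\eqref{E:ODI} in time now gives $[D_p]<\infty$, and~\eqref{E:GNu}
gives the second assertion.
\end{proof}

\begin{proposition}[Boundedness criterion]\label{P:criterion}
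Let $\chi_0>0$ and $\rho>0$. Suppose that $\rho\ge\rho_1$, or that $\beta\ge1/2$
and $\rho\ge\rho_2$. If $[y_{(N+2)\rho/2}]<\infty$, then $u$ is bounded on
$[0,T)\times\Ob$.
\end{proposition}

\begin{proof}
Fix $p=2N\max\{1,m,\gamma\}\ge2$ and put $h=y_{(N+2)\rho/2}$.
\smallskip

\noindent\textbf{Step 1.} We show that $y_p$ is bounded. By Lemma~\ref{L:cross},
$J_p\le\frac12D_p+C(1+y_{p+\rho})$. H\"older's inequality, \eqref{E:GNu}, and
Young's inequality give, for every $\varepsilon>0$,
\[
y_{p+\rho}\le h^{\frac2{N+2}}\,y_{p(1+2/N)}^{\frac N{N+2}}
\le C(hy_p)^{\frac2{N+2}}(D_p+y_p)^{\frac N{N+2}}
\le\varepsilon(D_p+y_p)+C_\varepsilon hy_p .
\]
For small $\varepsilon$, identity~\eqref{E:energy} therefore yields
$y_p'+\frac{p(p-1)}4D_p\le C(1+h)y_p+C$, and Lemma~\ref{L:Gronwall} applies.
\smallskip

\noindent\textbf{Step 2.} We pass to $L^\infty$. By the choice of $p$, the
functions $u$, $u^m$, and $u^\gamma$ are bounded in $L^{2N}(\Omega)$.
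By~\eqref{E:v-C1}, so is $\Phi$. Let $\tau=\min\{1,T/2\}$. Since $g\le au$,
formulas~\eqref{E:Duhamel} and~\eqref{E:heat} give
\[
0<u(t)\le C\tau^{-1/4}+C\int_0^\tau\big(\sigma^{-1/4}+\sigma^{-3/4}\big)\,d\sigma,
\qquad\tau\le t<T .
\]
On $[0,\tau]\times\Ob$, the function $u$ is bounded by continuity.
\end{proof}

\section{Boundedness and global existence with negative sensitivity}\label{S:negative}

For a repulsive signal, the chemotactic term has a favorable sign wherever $u$ is
largest.

\begin{proof}[Proof of Theorem~\ref{T:negative}]
Fix $T'<\Tm$, and let $e^{-\lambda t}u$ attain its maximum over $[0,T']\times\Ob$
at $(t_0,x_0)$. Suppose that $t_0>0$. By~\eqref{E:v-Ls},
\[
\mu v(t_0,x_0)\le\nu\Norm{u(t_0)}_\infty^\gamma=\nu u^\gamma(t_0,x_0),
\]
so $V(t_0,x_0)\ge0$. Since $\chi_0\le0$, Lemma~\ref{L:extremum} gives
\[
\lambda\le a-bu^\alpha(t_0,x_0).
\]
If $b>0$, take $\lambda=0$. Then the maximum of $u$ is either attained at $t=0$
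or is at most $(a/b)^{1/\alpha}$. If $b=0$, take $\lambda>a$. Then $t_0=0$, so
$u\le e^{\lambda t}\Norm{u_0}_\infty$, and we let $\lambda\downarrow a$. For
$m\ge1$, these bounds and Proposition~\ref{P:local} give $\Tm=\infty$.
\end{proof}

\section{Boundedness and global existence with weak nonlinear cross diffusion}\label{S:weak}

In this section $\beta\ge1$ and $\ell\coloneqq2\beta-1$. Diffusion alone absorbs
the cross term, by a Hardy inequality for the weight $W$.

\subsection{A Hardy inequality}

\begin{lemma}\label{L:Hardy}
For every $\phi\in C^1(\Ob)$,
\[
\int_\Omega\phi^2W\le\frac4{\ell^2}\int_\Omega|\nabla\phi|^2+\frac{2\mu}{\ell}\int_\Omega\phi^2 .
\]
\end{lemma}

\begin{proof}
Test $\Delta v\le\mu v$ with $\phi^2(1+v)^{-\ell}$. Since $\ell\ge\beta\ge1$,
\begin{align*}
\ell\int_\Omega\phi^2W
&\le2\int_\Omega\frac{\phi\,\nabla\phi\cdot\nabla v}{(1+v)^\ell}
+\mu\int_\Omega\frac{\phi^2v}{(1+v)^\ell}
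\le2\int_\Omega|\phi|\,W^{1/2}|\nabla\phi|+\mu\int_\Omega\phi^2\\
&\le\frac\ell2\int_\Omega\phi^2W+\frac2\ell\int_\Omega|\nabla\phi|^2+\mu\int_\Omega\phi^2 .
\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{T:weak}}

\begin{proof}
By Theorem~\ref{T:negative}, we may assume that $\chi_0>0$. Choose
$p>\max\{1,N\gamma/2\}$ and $\eta>0$ such that
\begin{equation}\label{E:eta}
p\eta<\ell\qquad\text{and}\qquad
\chi_0^2\,\xi^{p+2m-2}\le\eta^2\xi^p+C\quad\text{for all }\xi>0 .
\end{equation}
If $m=1$, take $\eta=\chi_0$; the hypothesis in~(2) says exactly that a suitable
$p$ exists. If $m<1$, take any $p>\max\{2,N\gamma/2\}$ and any $\eta\in(0,\ell/p)$;
then~\eqref{E:eta} holds because $0<p+2m-2<p$.

Use~\eqref{E:Young} with $\theta=1/2$, and then Lemma~\ref{L:Hardy} with
$\phi=u^{p/2}$ and with $\phi=1$. This gives
\[
J_p\le\frac12D_p+\frac12\int_\Omega(\eta^2u^p+C)\,W
\le\frac12\Big(1+\frac{p^2\eta^2}{\ell^2}\Big)D_p+C(y_p+1).
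\]
The coefficient of $D_p$ is less than $1$. So~\eqref{E:energy}
implies~\eqref{E:ODI} with a constant $h$, and Lemma~\ref{L:Gronwall} gives
$[y_{p(1+2/N)}]<\infty$. Since $p(1+2/N)>(N+2)\gamma/2$ and $\gamma\ge\rho_1$,
Proposition~\ref{P:criterion} applies with $\rho=\gamma$. Hence $u$ is bounded on
$[0,T)\times\Ob$. If $m=1$ and $\Tm$ were finite, we could take $T=\Tm$ and
contradict Proposition~\ref{P:local}.
\end{proof}

\section{Boundedness and global existence with relatively strong logistic source}\label{S:logistic}

Here the logistic term supplies the space-time integral that the criterion
requires.

\begin{proof}[Proof of Theorem~\ref{T:logistic}]
By Theorem~\ref{T:negative}, we may assume that $\chi_0>0$. Let $j=1$ in
cases~(i) and~(iii), and $j=2$ in cases~(ii) and~(iv). Then $\alpha\ge\rho_j$, so
Proposition~\ref{P:criterion} is available with $\rho=\alpha$. It suffices to find
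$p\ge\max\{1,N\alpha/2\}$ and $\varepsilon>0$ such that
\begin{equation}\label{E:goal}
\tfrac1p\,y_p'+y_p+\varepsilon\,y_{p+\alpha}\le C .
\end{equation}
Indeed, \eqref{E:goal} shows that $y_p$ is bounded, and integrating it in time
gives $[y_{p+\alpha}]<\infty$. Since $p+\alpha\ge(N+2)\alpha/2$, the criterion
then bounds $u$. For $m\ge1$, Proposition~\ref{P:local} gives $\Tm=\infty$.

For $p>1$, identity~\eqref{E:energy} and Lemma~\ref{L:cross} with $\theta=1$ give
\begin{equation}\label{E:Fj}
\tfrac1p\,y_p'\le F_j(p)\,y_{p+\rho_j}+ay_p-by_{p+\alpha}
\end{equation}
whenever $F_j(p)$ is finite, where
\[
F_1(p)\coloneqq\frac{(p-1)\chi_0}{p+m-1}\Big(\nu+\Psi_\beta\,\kappa\Big(\frac{p+\rho_1}\gamma\Big)\Big),
\qquad
F_2(p)\coloneqq\frac{(p-1)\chi_0^2}{4}\,\Theta_{2\beta-1}\,\kappa\Big(\frac{p+\rho_2}\gamma\Big).
\]
By Young's inequality, \eqref{E:Fj} implies~\eqref{E:goal} if $\rho_j<\alpha$, and
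also if $\rho_j=\alpha$ and $F_j(p)<b$. It remains to choose $p$.
\begin{itemize}
\item In cases~(i) and~(ii), $\rho_j<\alpha$. Take $p=\max\{2,N\alpha/2\}$, for
which $F_j(p)$ is finite.
\item In cases~(iii) and~(iv) with $N\alpha\le2$, take $p=1$. The mass balance
$y_1'=ay_1-by_{1+\alpha}$ gives~\eqref{E:goal} directly.
\item In case~(iii) with $N\alpha>2$, the definition of $K$ and the hypothesis give
\[
\liminf_{p\downarrow N\alpha/2}F_1(p)
=\frac{(N\alpha-2)\chi_0}{N\alpha-2+2m}\,(\nu+\Psi_\beta K)<b .
\]
Take $p>N\alpha/2$ with $F_1(p)<b$.
\item In case~(iv) with $N\alpha>2$, they give
\[
\liminf_{p\downarrow N\alpha/2}F_2(p)
=\frac{(N\alpha-2)\chi_0^2}{8}\,\Theta_{2\beta-1}K<b .
\]
Take $p>N\alpha/2$ with $F_2(p)<b$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
In the borderline cases, the proof needs only $F_j(p)<b$ for one $p>1$ with
$p\ge N\alpha/2$. It therefore gives boundedness for small $\chi_0>0$ even where
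$K$ is undefined in~\cite{CRS}; see Remark~\ref{R:statements}(3). Also, $\kappa(s)$
may be replaced throughout by the smaller constant $\nu\big(2A+\frac1{s-1}\big)$
from the proof of Lemma~\ref{L:gradient}.
\end{remark}

\end{document}
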